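\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf C}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{The geometric second main theorem by counting islands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{second main theorem, Nevanlinna currents, islands theorem}
\subjclass[2020]{32H30}

\begin{document}

\begin{abstract}
We give a short proof of the truncated second main theorem of Duval and Huynh for entire curves in a projective surface whose cluster set lies in an algebraic curve. We project to the Riemann sphere, count islands and apply Rouch\'e's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Consider an entire curve $f:\C\to P^2(\C)$ and $q$ lines $L_i$, no three of them concurrent. Write $\Delta_t$ for the disc $\{|z|<t\}$. Given an algebraic curve $C$, let $n(t,C)$ be the number of distinct points of $\Delta_t$ sent to $C$ by $f$. Giving lines area $1$, put
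$$T(f,r)=\int_1^r\operatorname{area}(f(\Delta_t))\frac{dt}t,\qquad N^{[1]}(r,C)=\int_1^r n(t,C)\frac{dt}t .$$
Areas and lengths of images are always counted with multiplicity.

If $f$ lies in no line, Cartan's theorem bounds $(q-3)T(f,r)$, up to a small error, by the sum of the counting functions of the $L_i$ truncated at level $2$. To reach level $1$ one assumes that $f$ is \emph{non degenerate}, that is, lies in no algebraic curve. This level was attained in abelian and semi-abelian varieties in \cite{Y,NWY}. Duval and Huynh \cite{DH} attained it on surfaces when $f$ is also \emph{asymptotically degenerate}: its cluster set, made of the limit points of $f(z)$ as $z\to\infty$, lies in an algebraic curve. This note gives a new proof of their theorem, which has the following consequence in the plane.

\begin{corollary}
If $f:\C\to P^2(\C)$ is non degenerate and asymptotically degenerate, then
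$$(q-3)T(f,r)\le\sum N^{[1]}(r,L_i)+o(T(f,r))$$
for $r$ outside a set of finite measure for $dr/(r\log r)$.
\end{corollary}

The general statement uses currents (see \cite{B}). Let $f$ be a non degenerate entire curve in a smooth projective surface $X$ with a hermitian metric. Set
$$L(f,r)=\int_1^r\operatorname{length}(f(\partial\Delta_t))\frac{dt}t .$$
Take radii $r_n\to\infty$ and put $\tau_n=T(f,r_n)$. Since $f$ has infinite area, $\log r_n=o(\tau_n)$. A \emph{Nevanlinna current} is a limit
\begin{equation}\label{current}
T=\lim\frac1{\tau_n}\int_1^{r_n}[f(\Delta_t)]\frac{dt}t\qquad\text{with}\quad L(f,r_n)=o(\tau_n).
\end{equation}
It is positive and closed, so it has an intersection number $T.E$ with every divisor $E$. Its geometric intersection with a curve $C$ is $i(T,C)=\lim N^{[1]}(r_n,C)/\tau_n$. We pass to subsequences whenever needed for such limits to exist. For an effective divisor $E$ with support $|E|$, the first main theorem gives
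\begin{equation}\label{fmt}
i(T,|E|)\le T.E .
\end{equation}

\begin{theorem}[Duval--Huynh]
Let $f:\C\to X$ be non degenerate and asymptotically degenerate, and let $T$ be a Nevanlinna current of $f$. For every algebraic curve $C\subset X$ whose singularities are ordinary double points,
$$T.(K_X+C)\le i(T,C).$$
\end{theorem}

We keep the convention of \cite{DH} on the radii. Let $D$ be a curve containing $C$ and the cluster set. Let $\pi:\tilde X\to X$ be a composition of blow-ups such that $\tilde D=\pi^{-1}(D)$ has simple normal crossings. It is understood that \eqref{current} also holds for the lift $\tilde f$ of $f$, with the same $r_n$ and $\tau_n$. This defines a current $\tilde T$, which satisfies \eqref{fmt} and $\pi_*\tilde T=T$. By the length-area inequality, every sequence tending to infinity outside a suitable set of finite measure for $dr/(r\log r)$ has such a subsequence. So the corollary is the case $C=\bigcup L_i$.

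The proof in \cite{DH} lifts graphs from $\tilde D$ to the entire curve by the technique of \cite{D1}. It then takes limits of the discs they cut out, and accounts for the bubbles in these limits with a measure on a space of currents. Guo, Hou and Xie \cite{GHX2} have recently obtained the level $1$ estimate for all non degenerate curves and simple normal crossings divisors on surfaces, by a much longer argument based on jets and foliations. They also have an estimate for discs near a normal crossings curve whose punctured components are hyperbolic \cite[(21.2); see also Proposition 4.4]{GHX1}. Inequality \eqref{count} below is of the same kind.

We work instead with a single meromorphic function $g\circ f$, where $g$ is a rational function. Rouch\'e's theorem shows that each of its islands far from the origin either meets $f^{-1}(D)$ or has degree divisible by a local degree of $g$ on the curve. The theorem then follows from Ahlfors' count of islands, which we prove, and the Riemann--Hurwitz formula. We take no limits of these islands, so there are no bubbles, and all components of $\tilde D$ are treated alike.

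Several ingredients are borrowed. The reduction to $\tilde X$ is from \cite{DH}, as is the idea that a disc whose boundary winds around a double point along one branch must meet the other. A projection to the sphere already serves in \cite{D1} to lift arcs. The islands theorem is due to Ahlfors \cite{A}, and our proof of it is a variant of Duval's \cite{D2}.

\section{Proof of the theorem}

\noindent\textbf{Reduction to normal crossings.}
It is enough to show that
\begin{equation}\label{snc}
\tilde T.(K_{\tilde X}+\tilde D)\le i(\tilde T,\tilde D).
\end{equation}
Indeed, let $\tilde C$ be the reduced preimage of $C$. Locally $K_X+C$ is generated by $dx\wedge dy$, $\frac{dx}x\wedge dy$ or $\frac{dx}x\wedge\frac{dy}y$. Logarithmic forms pull back to logarithmic forms, so the pull-back of this generator has at most simple poles, all along $\tilde C$. Hence $K_{\tilde X}+\tilde D=\pi^*(K_X+C)+E$ with $E\ge\tilde D-\tilde C\ge0$. By \eqref{snc} and \eqref{fmt},
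$$T.(K_X+C)+\tilde T.E\le i(\tilde T,\tilde D)\le i(\tilde T,\tilde C)+i(\tilde T,|E|)\le i(T,C)+\tilde T.E,$$
which is the theorem.

We now drop the tildes, keeping the numbers $\tau_n$. Thus $D$ contains the cluster set of $f$, its components $d$ are smooth, and its singular points are nodes. A compact set disjoint from $D$ has bounded preimage under $f$. As $\log r_n=o(\tau_n)$, the current $T$ is supported in $D$. Being positive and closed, it has the form $\sum\nu_d[d]$ with constants $\nu_d$.

Put $\ell(t)=\operatorname{length}(f(\partial\Delta_t))$. We shall construct a smooth $(1,1)$-form $\theta$ on $X$, not necessarily closed, such that
\begin{align}
\int_d\theta&=d.(K_X+D)&&\text{for each component }d,\label{period}\\
\int_{\Delta_t}f^*\theta&\le n(t,D)+O(\ell(t)+1)&&\text{for }t\ge1.\label{count}
\end{align}
This suffices. By \eqref{period} we have $\langle T,\theta\rangle=T.(K_X+D)$. Integrating \eqref{count} against $dt/t$ from $1$ to $r_n$ and dividing by $\tau_n$ gives $\langle T,\theta\rangle\le i(T,D)$ in the limit.

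\medskip
\noindent\textbf{Islands.}
Let $B_1,\dots,B_q$, $q\ge3$, be open round discs in $P^1(\C)$ with disjoint closures, and let $h$ be a non constant meromorphic function on $\C$. By an \emph{island} we mean a bounded \emph{simply connected} component of some $h^{-1}(B_j)$.

\begin{lemma}[Ahlfors]\label{ahlfors}
There are a smooth $2$-form $\omega$ of integral $1$ on $P^1(\C)$ and a constant $c$ such that the number of islands contained in any disc $\Delta=\Delta_t$ is at least
$$(q-2)\int_\Delta h^*\omega-c\operatorname{length}(h(\partial\Delta)).$$
\end{lemma}

\begin{proof}
Join two points $u,v$ by $q$ smooth arcs, disjoint except at their ends, so that each of the $q$ faces of the resulting graph $\gamma$ contains one $\overline B_j$. Suppose first that $\gamma$ contains no critical value of $h$, and that $h|_{\partial\Delta}$ avoids $u,v$ and crosses $\gamma$ transversally, say $m$ times. Let $k$ be the number of points of $\Delta$ sent to $u$ or $v$.

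The graph $\Gamma=\partial\Delta\cup(\Delta\cap h^{-1}(\gamma))$ has $k$ vertices of valence $q$ and $m$ of valence $3$. So the Euler characteristics of the components of $\Delta\setminus\Gamma$ add up to
$$1-\chi(\Gamma)=1+\tfrac12(q-2)k+\tfrac12m .$$
A component contributes $1$ if it is simply connected and at most $0$ otherwise. At most $m+1$ components touch $\partial\Delta$. Hence at least $\frac12(q-2)k-\frac12m$ components are simply connected and relatively compact in $\Delta$.

Such a component $G$ is mapped properly onto a face of $\gamma$, so it contains a component $I$ of some $h^{-1}(B_j)$. In a coordinate where $u=\infty$, the function $h$ is holomorphic on $G$ and $B_j$ is a euclidean disc. A Jordan curve in $I$ bounds a disc in $G$, and this disc lies in $I$ by the maximum principle. So $I$ is an island, and $\Delta$ contains at least $\frac12(q-2)k-\frac12m$ islands.

By Sard's theorem this bound applies to $R\gamma$ for almost every rotation $R$ of the sphere near the identity. Average it against a fixed smooth probability density on these rotations. The mean of $k/2$ is $\int_\Delta h^*\omega$, where $\omega$ is the half-sum of the distributions of $Ru$ and $Rv$, which are smooth. The mean of $m$ is at most a constant times $\operatorname{length}(h(\partial\Delta))$, by the Poincar\'e--Crofton formula.
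\end{proof}

\noindent\textbf{Projection to the sphere.}
Take a section $s_1$ of a very ample line bundle on $X$ with finitely many zeros on $D$, and a section $s_0$ vanishing at none of them. Then $g=s_0/s_1$ maps a neighborhood of $D$ holomorphically to $P^1(\C)$, and it is non constant on each component $d$. The meromorphic function $h=g\circ f$ is non constant because $f$ is non degenerate.

Choose a set $A\subset P^1(\C)$ of $q\ge3$ points containing the images of the nodes of $D$ and the critical values of all the maps $g|_d$. After a M\"obius transformation, $A\subset\C$. Let $P$ be the finite set $D\cap g^{-1}(A)$.

Around the points $p\in P$ take disjoint coordinate bidiscs $W_p$ in which $g$ is holomorphic and $D$ consists of one or both axes. We call these axes the \emph{branches} at $p$. For a branch $b$, let $x_b$ be the coordinate function of $W_p$ which parametrizes it. Reparametrizing each coordinate separately and shrinking $W_p$, we may assume that
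$$g-a=x_b^{e_b}\quad\text{on }b,\qquad\text{where }a=g(p)\text{ and }e_b\ge1 .$$
If $p$ is a node, then $\{x_b=0\}$ is the other branch, so it lies in $D$.

For $a\in A$ let $B_a=\{|w-a|<\rho\}$. Fix $\rho$ so small that the $\overline B_a$ are disjoint and that $D\cap g^{-1}(\overline B_a)$ is the union of the compact discs
$$Q_b=b\cap\{|x_b|^{e_b}\le\rho\},$$
where $b$ runs over the branches at the points above $a$. The circles $\partial Q_b$ are pairwise disjoint. We also choose $\rho$ so that the circles $\partial B_a$ avoid the countably many critical values of $h$. Then $h^{-1}(\overline B_a)$ is a closed subset of $\C$ with smooth boundary. So the islands of $h$ over the $B_a$ are Jordan domains, and only finitely many of them meet a given bounded set.

Finally, for each $p$ fix an open set $V_p\Subset W_p$ containing the one or two discs $Q_b$ at $p$.

\begin{lemma}\label{rouche}
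For all but finitely many islands $I$, there are a point $p\in P$ and a branch $b$ at $p$ with the following properties. We have $f(\overline I)\subset V_p$, the function $x_b\circ f$ vanishes somewhere in $I$, and $h$ maps $I$ onto $B_{g(p)}$ with degree a positive multiple of $e_b$.
\end{lemma}

\begin{proof}
Fix $a\in A$ and consider only the points $p$ above $a$ and their branches. Choose pairwise disjoint open neighborhoods $U_b\subset V_p$ of the circles $\partial Q_b$ on which $|g-a-x_b^{e_b}|<\rho$. Every limit point of $f(z)$ as $z\to\infty$ lies on $D$, and $g$ is continuous near $D$. By compactness of $X$, for $|z|$ large we therefore have
$$h(z)\in\overline B_a\ \Rightarrow\ f(z)\in\bigcup V_p,\qquad\quad h(z)\in\partial B_a\ \Rightarrow\ f(z)\in\bigcup U_b .$$
This holds on $\overline I$ for all but finitely many islands $I$ over $B_a$. Since $\overline I$ and $\partial I$ are both connected, $f(\overline I)$ lies in a single $V_p$ and $f(\partial I)$ in a single $U_b$, with $b$ a branch at $p$. Thus
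$$|(h-a)-(x_b\circ f)^{e_b}|<\rho=|h-a|\quad\text{on }\partial I .$$
By Rouch\'e's theorem $h-a$ has $e_b$ times as many zeros in $I$ as $x_b\circ f$. The number of zeros of $h-a$ is the degree of the proper map $h:I\to B_a$, which is positive.
\end{proof}

We say that such an island \emph{sits at} $p$. Simple connectivity is essential here: near a node, the annulus $xy=\varepsilon$ has one boundary circle close to each branch, and it misses $D$.

\medskip
\noindent\textbf{Counting.}
An island sitting at a node contains a point of $f^{-1}(D)$, namely a zero of $x_b\circ f$. Islands are disjoint, so $\Delta_t$ contains at most $n(t,D)$ of this kind.

Let $S$ be the set of points of $P$ where $D$ is smooth. Take $p\in S$, with branch $b$ and image $a$. Choose a smooth $2$-form $\sigma_a\ge0$ of integral $1$ with compact support in $B_a$, and a smooth function $\psi_p\ge0$ with compact support in $W_p$, equal to $1$ on $V_p$. Put
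$$\eta_p=\frac1{e_b}\,\psi_p\,g^*\sigma_a .$$
Since $g$ has degree $e_b$ on $Q_b$, the integral $\int_d\eta_p$ is $1$ if $p\in d$, and it is $0$ otherwise. Moreover $f^*\eta_p\ge0$, and Lemma \ref{rouche} gives $\int_If^*\eta_p\ge1$ for each island $I$ sitting at $p$. So $\Delta_t$ contains at most $\int_{\Delta_t}f^*\eta_p$ islands sitting at $p$.

We compare these upper bounds with Lemma \ref{ahlfors}. As $g$ is Lipschitz near $D$ for the spherical metric, the length of $h(\partial\Delta_t)$ is $O(\ell(t)+1)$. Therefore
$$(q-2)\int_{\Delta_t}h^*\omega\le n(t,D)+\sum_{p\in S}\int_{\Delta_t}f^*\eta_p+O(\ell(t)+1).$$
Let $\alpha$ be a smooth $(1,1)$-form on $X$ equal to $g^*\omega$ near $D$. Then $f^*\alpha=h^*\omega$ outside a bounded set, so \eqref{count} holds for
$$\theta=(q-2)\alpha-\sum_{p\in S}\eta_p .$$

It remains to check \eqref{period}. Let $\delta$ be the degree of $g|_d$. All its critical values lie in $A$, so the Riemann--Hurwitz formula gives
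$$\deg K_d=-2\delta+\bigl(q\delta-\operatorname{card}(P\cap d)\bigr).$$
The points of $P\cap d$ outside $S$ are the nodes of $D$ on $d$, and there are $d.(D-d)$ of them. Hence
$$\int_d\theta=(q-2)\delta-\operatorname{card}(S\cap d)=\deg K_d+d.(D-d)=d.(K_X+D)$$
by adjunction. This proves the theorem. \qed

\end{document}
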